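\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{fed}{\textbf{Definition}}[section]
\newtheorem{thm}[fed]{\textbf{Theorem}}
\newtheorem{lemma}[fed]{\textbf{Lemma}}
\newtheorem{rem}[fed]{\textbf{Remark}}
\newtheorem{prop}[fed]{\textbf{Proposition}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\nul}{\mathrm{null}}
\newcommand{\mind}{\widehat{\mathrm{ind}}}

\begin{document}
\title[The Omega limit set on singular and non-contact levels]{The Omega limit set of a family of chords on singular and non-contact energy levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how a family of non-degenerate chords or periodic orbits can end on a compact energy level which may be singular and need not be of contact type. The period stays bounded unless the level carries an invariant measure of zero action and zero mean index. If there is no such measure and the problem is exact, then the family either continues or meets solutions of adjacent index. The limit set need not be isolated.

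For mechanical Hamiltonians we determine exactly on which energy levels the period can blow up. The results also apply to the restricted three-body problem at its first critical value.
\end{abstract}

\maketitle

\section{Introduction}
Families of periodic orbits and of chords are usually followed in the energy or in a mass ratio. On the way the energy level may pass through an equilibrium or lose the contact property. This paper is about what happens to a family at such a moment.

Let $H_\mu$ be a smooth family of Hamiltonians with compact levels $\Sigma_\mu=H_\mu^{-1}(0)$. Consider a smooth family of non-degenerate chords on $\Sigma_\mu$ between two Lagrangians, defined for $\mu\in[0,\mu_\infty)$, and let $\Omega$ be the set of its limits as $\mu\to\mu_\infty$. Belbruno, Frauenfelder and van Koert \cite{bfk} proved two theorems for regular levels of restricted contact type. First, $\Omega$ is nonempty, compact and connected. Second, if $\Omega$ is isolated and there are no chords near $\Omega$ along a sequence $\mu\downarrow\mu_\infty$, then there is a second chord near $\Omega$ for all $\mu$ slightly smaller than $\mu_\infty$. They suggested that similar results hold for periodic orbits. B\"ahni \cite{bahni} proved the first theorem for periodic orbits on a stable homotopy of regular levels.

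We treat chords and periodic orbits together, and we replace these hypotheses by a weaker one. A \emph{null measure} is an invariant probability measure on $\Sigma_{\mu_\infty}$ whose mean actions all vanish and whose mean index vanishes as well, if the problem is graded. See Definition~\ref{null}. A contact form, or a family of stabilizing forms, excludes null measures. So does a positive mean index. The two mechanisms may also work on different parts of the level.
\\ \\
\textbf{Theorem\,A:} \emph{If there is no null measure, then the period is bounded along every family of non-degenerate chords or periodic orbits, and $\Omega$ is nonempty, compact and connected.}
\\ \\
Here the symplectic manifold is arbitrary and the levels may be singular. The proof is in Section~\ref{omega}. For the second result let $K$ be the connected component of the set of solutions on $\Sigma_{\mu_\infty}$ which contains $\Omega$, and let $k$ be the index of the family.
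\\ \\
\textbf{Theorem\,B:} \emph{Suppose that the problem is exact and that there is no null measure. Then every neighborhood of $K$ contains a solution of index $k$ for all $\mu$ slightly larger than $\mu_\infty$, or it contains a second solution, of index $k\pm1$, for all $\mu$ slightly smaller than $\mu_\infty$.}
\\ \\
The precise statement is Theorem~\ref{thmB}. It also holds without a grading, if the references to the index are deleted. When $\Omega$ is isolated we have $K=\Omega$, so that we recover the second theorem of \cite{bfk} and obtain its analogue for periodic orbits. In general $K$ cannot be replaced by $\Omega$, and $K$ need be neither isolated nor compact. The proof cuts $K$ off at a period beyond which its points have indices far from $k$. The cut is then invisible to local Floer homology in degree $k$.

For mechanical Hamiltonians our hypothesis is the optimal one. Here the chords run between conormal bundles.
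\\ \\
\textbf{Theorem\,C:} \emph{Let $H_*=\frac12|p|^2+V(q)$ have a compact zero level. The period is bounded along all non-degenerate families, for all deformations with $H_{\mu_\infty}=H_*$, if and only if the Hessian of $V$ has a positive eigenvalue at every critical point in $V^{-1}(0)$. In this case Theorems A and B apply.}
\\ \\
No non-degeneracy of $V$ is assumed. For a Morse potential, the only exceptional energies are the values of the local maxima.

The circular restricted three-body problem is of contact type below and slightly above its first critical value \cite{afkp,cjk}. The exclusion of blue sky catastrophes in \cite{cjk} omits the critical value itself. For non-degenerate families we close this gap.
\\ \\
\textbf{Theorem\,D:} \emph{For every mass ratio, Theorems A and B apply to the regularized bounded part of the first critical level of the planar and of the spatial circular restricted three-body problem.}
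\\ \\
Outside the mechanical class we prove only that the absence of null measures is sufficient. We do not claim that it is necessary.

Several ideas are borrowed. Testing the contact condition on invariant measures goes back to McDuff \cite{mcduff}. The mean index of a measure is due to Ruelle \cite{ruelle}, see also \cite{cgip}. Ginzburg and G\"urel \cite{gg} bounded periods by indices for twisted geodesic flows. That orbits passing close to a saddle-center have large index is used in \cite{ps,pkss}. The functionals of Section~\ref{action} are modeled on the auxiliary functional of Cieliebak, Frauenfelder and Paternain \cite{cfp}. Local Floer homology was applied to bifurcations of symmetric orbits by Kim, Kim and Kwon \cite{kkk}.

\section{Chords and periodic orbits}\label{setup}
Let $(M,\omega)$ be a symplectic manifold of dimension $2n$, and let $H\colon M\times[0,1]\to\R$ be a smooth function with $H^{-1}(0)$ compact. Put $H_\mu=H(\cdot,\mu)$ and $\Sigma_\mu=H_\mu^{-1}(0)$. Define $X_\mu$ by $dH_\mu=\omega(\cdot,X_\mu)$ and denote its flow by $\phi^t_\mu$.

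Only the germ of $H$ along its zero set matters. We may therefore replace $H$ by $\chi H+(1-\chi)\,\mathrm{sign}\,H$, where $\chi$ is a compactly supported cutoff function equal to $1$ near $H^{-1}(0)$. Then the flows are complete and $\{|H|\le\frac12\}$ is compact.

The boundary condition is a submanifold $R\subset M\times M$. For chords $R=L_0\times L_1$, where $L_0$ and $L_1$ are Lagrangian submanifolds which are closed as subsets. For periodic orbits $R$ is the diagonal $\Delta$. We call the problem \emph{exact} if $\omega=d\lambda$ and, in the case of chords, $\lambda$ is exact on $L_0$ and $L_1$.

\begin{fed}
The set of \emph{solutions} on $\Sigma_\mu$ is
$$\mathcal C_\mu=\big\{(x,\tau)\in\Sigma_\mu\times\R:(x,\phi^\tau_\mu(x))\in R\big\}.$$
The number $\tau$ is the \emph{period}. The \emph{nullity} of $(x,\tau)$ is the dimension of
$$\big\{(\xi,s)\in T_xM\times\R: dH_\mu(\xi)=0,\ (\xi,d\phi^\tau_\mu\xi+sX_\mu)\in TR\big\}.$$
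A chord is \emph{non-degenerate} if its nullity is $0$. A periodic orbit is \emph{non-degenerate} if $X_\mu(x)\neq0$ and its nullity is $1$.
\end{fed}

On regular levels transverse to the Lagrangians these are the usual notions of non-degeneracy. We admit constant solutions and periods $\tau\le0$ because on a singular level a family can shrink to an equilibrium, as Lyapunov orbits do. See, however, Remark~\ref{positive}.

Solutions can be viewed as Lagrangian intersections. Equip $N=M\times M\times\R^2$ with the form $(-\omega)\oplus\omega\oplus d\eta\wedge d\tau$ and put
$$\iota_\mu(x,\tau)=\big(x,\phi_\mu^\tau(x),\tau,-H_\mu(x)\big),\qquad
\Lambda_\mu=\iota_\mu(M\times\R),\qquad \Lambda'=R\times\R\times\{0\}.$$
We have
\begin{equation}\label{tangent}
T\Lambda_\mu=\big\{\big(\xi,\,d\phi_\mu^\tau\xi+sX_\mu,\,s,\,-dH_\mu(\xi)\big)\big\}.
\end{equation}
Both submanifolds are Lagrangian, $\mathcal C_\mu=\iota_\mu^{-1}(\Lambda')$, and the nullity is $\dim(T\Lambda_\mu\cap T\Lambda')$. In the exact case both are exact for the primitive $\theta=(-\lambda)\oplus\lambda\oplus\eta\,d\tau$. Indeed, Cartan's formula gives
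$$\iota_\mu^*\theta=dS_\mu,\qquad S_\mu(x,\tau)=\int_0^\tau\big(\lambda(X_\mu)-H_\mu\big)(\phi^t_\mu(x))\,dt.$$

Fix $\mu_\infty\in(0,1]$. A \emph{non-degenerate family} is a smooth map
$$\mu\mapsto y_\mu=(x_\mu,\tau_\mu)\in\mathcal C_\mu,\qquad\mu\in[0,\mu_\infty),$$
such that $y_\mu$ is non-degenerate and $\tau_\mu>0$. For chords put $C_\mu=\{y_\mu\}$. For periodic orbits let $C_\mu$ be the circle of time shifts $(\phi^t_\mu(x_\mu),\tau_\mu)$. In both cases $C_\mu$ is open in $\mathcal C_\mu$, and the two Lagrangians intersect cleanly along $\iota_\mu(C_\mu)$. The \emph{Omega limit set} is
\begin{equation}\label{defomega}
\Omega=\bigcap_{\mu<\mu_\infty}\ \overline{\bigcup_{\mu\le\mu'<\mu_\infty}C_{\mu'}}\ \subset\ \mathcal C_{\mu_\infty}.
\end{equation}

\section{Action functionals}\label{action}

\begin{fed}
A smooth family $\beta_\mu$ of one-forms on $M$ is \emph{admissible} if there are smooth families of functions $g_\mu$ on $M$ and $F_\mu$ on $R$ such that
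$$d\beta_\mu(\cdot,X_\mu)=g_\mu\,dH_\mu\ \text{ at the points of }\Sigma_\mu,\qquad
\big((-\beta_\mu)\oplus\beta_\mu\big)|_R=dF_\mu.$$
\end{fed}

In the exact case $\beta_\mu=\lambda$ is admissible, with $g_\mu=1$. For periodic orbits the second condition holds with $F_\mu=0$. On regular levels the first condition says that $X_\mu$ lies in the kernel of $d\beta_\mu|_{\Sigma_\mu}$. Hence for periodic orbits the stabilizing forms of a stable homotopy, extended to $M$, are admissible.

Using a tubular neighborhood, extend $F_\mu$ to $M\times M$ so that at the points of $R$ the equation $dF_\mu=(-\beta_\mu)\oplus\beta_\mu$ holds in all directions. For an arbitrary path $v\colon[0,1]\to M$ and $\tau\in\R$ set
$$\mathcal A^\beta_\mu(v,\tau)=\int_0^1v^*\beta_\mu-\tau\int_0^1(g_\mu H_\mu)(v)\,dt-F_\mu\big(v(0),v(1)\big).$$
For $\beta=\lambda$ this is the Rabinowitz action functional. We evaluate it on $(x,\tau)\in M\times\R$ by taking $v(t)=\phi_\mu^{t\tau}(x)$.

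\begin{lemma}\label{actlemma}
The function $\mathcal A_\mu^\beta$ is constant on connected subsets of $\mathcal C_\mu$. Moreover, there is a constant $\kappa=\kappa(\beta)$ such that along every smooth family of solutions
$$\Big|\frac{d}{d\mu}\mathcal A^\beta_\mu(y_\mu)\Big|\le\kappa(1+|\tau_\mu|).$$
\end{lemma}
\begin{proof}
Along a solution $H_\mu$ vanishes, and the boundary terms in the first variation cancel by the choice of $F_\mu$. What remains is
$$d\mathcal A_\mu^\beta(v,\tau)(\widehat v,\widehat\tau)=\tau\int_0^1\big(d\beta_\mu(\widehat v,X_\mu)-g_\mu dH_\mu(\widehat v)\big)dt=0.$$
In particular $\mathcal C_\mu$ consists of critical points of the smooth function $\mathcal A_\mu^\beta$ on $M\times\R$. The first assertion follows from Sard's theorem. The derivative along a family of critical points is
$$\int_0^1v^*\partial_\mu\beta_\mu-\tau\int_0^1\partial_\mu(g_\mu H_\mu)(v)\,dt-\partial_\mu F_\mu\big(v(0),v(1)\big).$$
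Since $\partial_tv=\tau X_\mu$ and $H^{-1}(0)$ is compact, the second assertion follows.
\end{proof}

\section{The index}\label{index}
We use graded Lagrangians in the sense of Seidel \cite{seidel}. Let $\mathcal G\to M$ be the bundle of Lagrangian subspaces. A compatible almost complex structure and a trivialization of the square of the complex determinant bundle of $TM$ determine a \emph{phase} $\alpha\colon\mathcal G\to\R/\Z$. It satisfies $\alpha(u\ell)=\alpha(\ell)+\frac1\pi\arg\det u$ for unitary $u$. A \emph{grading} of a Lagrangian $L$ is a continuous real lift of $x\mapsto\alpha(T_xL)$. We call the problem \emph{graded} if a phase is given and, in the case of chords, $L_0$ and $L_1$ are graded.

Let $\ell,\ell'$ be Lagrangian subspaces of a Hermitian space of complex dimension $d$. There is an orthonormal basis $b_j$ of $\ell$ such that $\ell'$ is spanned by the vectors $e^{i\pi\vartheta_j}b_j$ with $\vartheta_j\in[0,1)$. Put
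$$\angle(\ell,\ell')=\sum_j\vartheta_j\in[0,d).$$
This number is congruent to $\alpha(\ell')-\alpha(\ell)$ modulo $1$. The unordered tuple of the numbers $e^{2\pi i\vartheta_j}$ is continuous in $(\ell,\ell')$, and exactly $\dim(\ell\cap\ell')$ of the $\vartheta_j$ vanish. Hence $\angle$ is continuous as long as $\dim(\ell\cap\ell')$ is constant.

\begin{rem}\label{polar}
A Lagrangian subbundle $\mathcal V\subset TM$ gives a phase with $\alpha(\mathcal V)=0$. If $TL\cap\mathcal V$ has constant rank, then $\angle(\mathcal V,TL)$ is a grading of $L$. This applies to conormal bundles, with $\mathcal V$ the vertical subbundle.
\end{rem}

Let $z$ be an intersection point of two Lagrangians $\Lambda,\Lambda'$ with gradings $\widetilde\alpha,\widetilde\alpha'$. Put $\nul(z)=\dim(T_z\Lambda\cap T_z\Lambda')$ and
\begin{align*}
\ind(z)&=\widetilde\alpha(z)-\widetilde\alpha'(z)-\angle(T_z\Lambda',T_z\Lambda)\in\Z,\\
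I(z)&=\{\ind(z)-\nul(z),\dots,\ind(z)\}.
\end{align*}
At transverse points $\ind$ is the degree in Floer homology, up to sign and an additive constant \cite{seidel}. Under a small change of the point and of the graded Lagrangians, a vanishing angle $\vartheta_j$ stays zero, becomes small, or comes close to $1$. Therefore the \emph{index set} $I$ is semicontinuous:
\begin{equation}\label{semi}
I(z')\subset I(z)\quad\text{for intersection points $z'$ near $z$ of nearby Lagrangians.}
\end{equation}
It is constant along continuous families of constant nullity.

Suppose that the problem is graded. For $\ell\in\mathcal G$ define
$$r_\mu(\ell)=\frac{d}{dt}\Big|_{t=0}\alpha(d\phi_\mu^t\ell),\qquad
\rho_\mu(\ell,\tau)=\int_0^\tau r_\mu(d\phi^t_\mu\ell)\,dt.$$
Give $N$ the product phase, which takes the value $\alpha(\ell')-\alpha(\ell)$ on $\ell\oplus\ell'\oplus\R\partial_\eta$.

\begin{lemma}\label{indlemma}
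The Lagrangians $\Lambda_\mu$ and $\Lambda'$ can be graded, continuously in $\mu$. There is a constant $c$ such that
\begin{equation}\label{indrho}
|\ind(x,\tau)-\rho_\mu(\ell,\tau)|\le c
\end{equation}
for all $\mu$, all $(x,\tau)\in\mathcal C_\mu$ and all $\ell\in\mathcal G_x$. Moreover, for all $(x,\tau)\in M\times\R$,
\begin{equation}\label{quasi}
|\rho_\mu(\ell,\tau)-\rho_\mu(\ell',\tau)|\le4n+2,\qquad\ell,\ell'\in\mathcal G_x.
\end{equation}
\end{lemma}
\begin{proof}
The phase of the diagonal is constant, so $\Lambda'$ has a grading for both types of boundary condition. It does not depend on $\tau$. By \eqref{tangent}, at $\tau=0$ the space $T\Lambda_\mu$ meets $T\Delta\oplus\R\partial_\eta$ in dimension $2n$. Thus the phase of $\Lambda_\mu$ has a continuous lift at $\tau=0$. It extends to a lift $\widetilde\alpha_\mu(x,\tau)$ for all $\tau$.

Again by \eqref{tangent}, the space $T\Lambda_\mu$ meets $\ell\oplus d\phi^\tau_\mu\ell\oplus\R\partial_\eta$ in dimension $n$ for every $\tau$. The angle between these two spaces is therefore continuous in $\tau$, and it lies in $[0,2n+1)$. Hence
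$$|\widetilde\alpha_\mu(x,\tau)-\widetilde\alpha_\mu(x,0)-\rho_\mu(\ell,\tau)|\le2n+1.$$
This gives \eqref{quasi}. It also gives \eqref{indrho}, because the endpoints of all solutions lie in a compact set.
\end{proof}

Every invariant probability measure $\nu$ on $\Sigma_\mu$ lifts to a probability measure $\widehat\nu$ on $\mathcal G$ which is invariant under the linearized flow. To find one, take a weak limit of time averages of any lift. The \emph{mean index} of $\nu$ is
\begin{equation}\label{mean}
\mind(\nu)=\int r_\mu\,d\widehat\nu=\int\frac{\rho_\mu(\ell,\tau)}{\tau}\,d\widehat\nu(\ell),\qquad\tau>0.
\end{equation}
Letting $\tau\to\infty$ and using \eqref{quasi}, we see that it does not depend on the lift.

For a problem without grading we adopt the convention that $I(z)=\Z$ for every intersection point $z$.

\section{The Omega limit set}\label{omega}

\begin{fed}\label{null}
A \emph{null measure} is a probability measure $\nu$ on $\Sigma_{\mu_\infty}$, invariant under $\phi^t_{\mu_\infty}$, such that
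$$\int\beta_{\mu_\infty}(X_{\mu_\infty})\,d\nu=0$$
for every admissible family $\beta$, and such that $\mind(\nu)=0$ if the problem is graded.
\end{fed}

In the contact setting of \cite{bfk}, and for periodic orbits on a stable homotopy, some admissible family has $\beta_\mu(X_\mu)>0$ on $\Sigma_\mu$. So there is no null measure in these cases.

\begin{lemma}\label{measure}
Let $\mu_j\to\mu_\infty$ and $z_j=(x_j,\tau_j)\in\mathcal C_{\mu_j}$ with $|\tau_j|\to\infty$. Suppose that $\mathcal A^\beta_{\mu_j}(z_j)/\tau_j\to0$ for every admissible $\beta$. In the graded case suppose also that $\ind(z_j)$ is bounded. Then there is a null measure.
\end{lemma}
\begin{proof}
Choose $\ell_j\in\mathcal G_{x_j}$ and define probability measures on $\mathcal G$ by
$$\int f\,d\widehat\nu_j=\frac1{\tau_j}\int_0^{\tau_j}f(d\phi^t_{\mu_j}\ell_j)\,dt.$$
They are supported in a fixed compact set, so a subsequence converges weakly to a probability measure $\widehat\nu$ over $\Sigma_{\mu_\infty}$. Replacing $f$ by $f\circ d\phi^s_{\mu_j}$ changes the integral by at most $2|s|\sup|f|/|\tau_j|$. Hence $\widehat\nu$ is invariant.

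The integral of $\beta_{\mu_j}(X_{\mu_j})$ against $\widehat\nu_j$ is $(\mathcal A^\beta_{\mu_j}(z_j)+O(1))/\tau_j$. In the graded case the integral of $r_{\mu_j}$ is $(\ind(z_j)+O(1))/\tau_j$ by \eqref{indrho}. Both tend to zero, so the projection of $\widehat\nu$ is a null measure.
\end{proof}

The following is Theorem A.

\begin{thm}\label{thmA}
Suppose that there is no null measure. Then $\tau_\mu$ is bounded along every non-degenerate family. The set $\Omega$ is nonempty, compact and connected, and each $\mathcal A^\beta_{\mu_\infty}$ is constant on it.
\end{thm}
\begin{proof}
Suppose that $\tau_\mu$ is unbounded. For large $j\in\mathbb N$ let $\mu_j$ be the first parameter at which the period equals $j$. Then $\mu_j\to\mu_\infty$, and $0<\tau_\mu\le j$ for $\mu\le\mu_j$.

Fix an admissible $\beta$ and a parameter $\mu<\mu_\infty$. For large $j$, Lemma~\ref{actlemma} gives
$$|\mathcal A^\beta_{\mu_j}(y_{\mu_j})|\le|\mathcal A^\beta_\mu(y_\mu)|+\kappa(\mu_\infty-\mu)(1+j).$$
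Divide by $j$, let $j\to\infty$, and then let $\mu\to\mu_\infty$. We obtain $\mathcal A^\beta_{\mu_j}(y_{\mu_j})/j\to0$. In the graded case the index is constant along the family, because the nullity is. Lemma~\ref{measure} now produces a null measure, which is a contradiction.

Thus the period is bounded, and \eqref{defomega} is a decreasing intersection of nonempty compact connected sets. Hence $\Omega$ has these three properties. The last assertion follows from Lemma~\ref{actlemma}.
\end{proof}

Non-degeneracy entered only through the index. Thus, in the graded case and in the absence of null measures, a smooth family with unbounded period has unbounded index and contains infinitely many degenerate solutions.

Here is a regular level which is not of contact type and which carries no null measure, whatever the deformation. On $\mathbb C^2$, with $z=p+iq$ and the standard phase, put $E_j=\frac12|z_j|^2$ and
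$$H_{\mu_\infty}=E_1+E_2-f(s),\qquad s=E_1-E_2.$$
We take $f\colon\R\to[1,2]$ equal to $1$ outside $(0,\frac12)$, with $f(\frac14)=\frac32$ and $f'(\frac14)=6$. The zero level is a smooth three-sphere. The flow rotates the two coordinates with frequencies $1-f'(s)$ and $1+f'(s)$.

For the radial primitive $\lambda$ we have $\lambda(X_{\mu_\infty})=f(s)-sf'(s)$ on the level. The orbits with $s=\frac14$ are closed and have action zero, so the sphere is not of contact type. On the other hand $\rho_{\mu_\infty}(\ell,\tau)=2\tau/\pi$ whenever $\ell$ is tangent to a torus on which $E_1,E_2$ are constant and positive. These tori are dense in the sphere. By \eqref{quasi} and continuity, $\rho_{\mu_\infty}(\ell,\tau)-2\tau/\pi$ is uniformly bounded over the sphere. So every invariant measure has mean index $2/\pi$.

\section{Gradient flow lines of small energy}\label{gradient}
Fix a non-degenerate family and assume $\mu_\infty<1$. In the graded case put $k=\min I(y_\mu)$. Then $I(y_\mu)=\{k\}$ for chords and $I(y_\mu)=\{k,k+1\}$ for periodic orbits. In the ungraded case put $k=0$; by our convention the conditions on $I$ below are then empty. The following is Theorem B.

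\begin{thm}\label{thmB}
Suppose that the problem is exact and that there is no null measure. Let $K$ be the connected component of $\mathcal C_{\mu_\infty}$ containing $\Omega$, and let $U\subset M\times\R$ be an open neighborhood of $K$. Then there are a compact set $D\subset U$ and $\delta>0$ such that at least one of the following holds.
\begin{description}
\item[(a)] For every $\mu\in(\mu_\infty,\mu_\infty+\delta)$ there is $y\in\mathcal C_\mu\cap D$ with $k\in I(y)$.
\item[(b)] For every $\mu\in(\mu_\infty-\delta,\mu_\infty)$ there is $y\in(\mathcal C_\mu\setminus C_\mu)\cap D$ such that $I(y)$ contains $k-1$ or $k+1$.
\end{description}
\end{thm}

We begin with the Floer theoretic part. Write $\Lambda=\Lambda_{\mu_\infty}$. Let $\Lambda''\subset N$ be any exact Lagrangian which is closed as a subset, and which is graded if the problem is. Let $W\subset N$ be open and relatively compact with
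$$\partial W\cap\Lambda\cap\Lambda''=\emptyset.$$

The \emph{action} of an intersection point of two exact Lagrangians is the difference of the two primitives of $\theta$. The set of actions has measure zero. Indeed, in a suitable Darboux chart one Lagrangian is the zero section and the other is the graph of a differential $dS$. In this chart the actions are, up to a constant, the critical values of $S$.

Fix a compatible almost complex structure $J_0$ on $N$. We consider Floer's equation
\begin{equation}\label{floer}
\partial_su+J_{s,t}(u)\big(\partial_tu-X_{G_{s,t}}(u)\big)=0,\qquad u(s,0)\in\Lambda,\quad u(s,1)\in\Lambda''.
\end{equation}
We call the data $(G,J)$ \emph{small} if they are close to $(0,J_0)$ in $C^\infty$, uniformly in $s$.

\begin{lemma}\label{cross}
There is $\hbar>0$ such that, for sufficiently small data, no solution $u\colon\R\times[0,1]\to\overline W$ of \eqref{floer} with energy $\int|\partial_su|^2<\hbar$ meets $\partial W$.
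\end{lemma}
\begin{proof}
Otherwise there are solutions $u_j$ whose data tend to $(0,J_0)$, whose energies tend to zero, and which after a shift satisfy $u_j(0,t_j)\in\partial W$. There is no energy available for bubbles, so a subsequence converges in $C^\infty_{\mathrm{loc}}$. The limit is a holomorphic strip of energy zero. It is therefore a constant in $\partial W\cap\Lambda\cap\Lambda''$, which is empty.
\end{proof}

Besides the standard compactness, transversality and gluing theory for \eqref{floer}, see \cite{floer,pozniak}, we use the following theorem of Po\'zniak \cite{pozniak}. Suppose that two Lagrangians intersect cleanly along a closed connected manifold $C$. After a sufficiently small generic perturbation, the intersection points and strips in a small neighborhood of $C$ form a chain complex. Its homology is $H_*(C;\Z_2)$, up to a shift of degree.

\begin{prop}\label{persist}
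For every $a\in\R$ there are an open interval $E\ni a$ and $\delta>0$ with the following property. Suppose that for some $\mu_0$ with $|\mu_0-\mu_\infty|<\delta$ the set $\Lambda_{\mu_0}\cap\Lambda''\cap W$ has a component $C$ with action in $E$ such that
\begin{description}
\item[(i)] $C$ is a transverse point or a clean circle, and in the graded case its index set is $\{k\}$, respectively $\{k,k+1\}$;
\item[(ii)] no point of $\Lambda_{\mu_0}\cap\Lambda''\cap W$ outside $C$ has $k-1$ or $k+1$ in its index set.
\end{description}
Then for every $\mu$ with $|\mu-\mu_\infty|<\delta$ there is $z\in\Lambda_\mu\cap\Lambda''\cap W$ with $k\in I(z)$.
\end{prop}
\begin{proof}
Choose $E\ni a$ of length less than $\hbar/2$ such that its endpoints are not actions of points of the compact set $\Lambda\cap\Lambda''\cap W$.
\\ \\
\textbf{Step\,1:} \emph{Local Floer homology in the window $E$.}
\\ \\
Let $G_t$ be a small compactly supported Hamiltonian with time-one map $\varphi_G$. Its orbits in $W$ from $\Lambda$ to $\Lambda''$ correspond to the points of $\varphi_G(\Lambda)\cap\Lambda''\cap W$, and they lie close to $\Lambda\cap\Lambda''\cap W$. In particular their actions keep a distance $\epsilon>0$ from $\partial E$, where $\epsilon$ does not depend on the small Hamiltonian $G$.

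For generic small data independent of $s$, let $CF(G)$ be the $\Z_2$-vector space generated by these orbits with action in $E$. Its differential counts the isolated solutions of \eqref{floer} in $W$, modulo shifts. In the graded case we choose its direction so that it lowers the index. Continuation maps and chain homotopies are defined by counting solutions in $W$ for small $s$-dependent data.

In all these moduli spaces the energy differs from the difference of the asymptotic actions by an error which tends to zero with the Hamiltonians. We keep this error below $\min\{\epsilon,\hbar/2\}$. Then the intermediate orbits of a broken solution between generators again have action in $E$. Moreover all energies are less than $\hbar$. By Lemma~\ref{cross}, the condition of lying in $W$ is then preserved under taking broken limits, as well as under gluing. Exactness excludes bubbling.

The usual proofs therefore show that $CF(G)$ is a complex and that its homology $HF$ does not depend on the small generic data.

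An exact Lagrangian isotopy is induced by a Hamiltonian isotopy near any compact set. Hence near $\overline W$ the Lagrangian $\Lambda_\mu$, with its primitive and its grading, agrees with $\varphi_{G^\mu}(\Lambda)$, where $G^\mu\to0$ as $\mu\to\mu_\infty$. We choose $\delta$ so that the above applies to all Hamiltonians near $G^\mu$ whenever $|\mu-\mu_\infty|<\delta$.
\\ \\
\textbf{Step\,2:} \emph{We have $HF\neq0$, and $HF_k\ne0$ in the graded case.}
\\ \\
Take generic data very close to $(G^{\mu_0},J_0)$. Then $CF(G)=A\oplus B$ as a vector space, where $A$ is spanned by the generators near $C$ and $B$ by the others.

The action is constant on $C$. So the energy of strips between generators of $A$ tends to zero as $G\to G^{\mu_0}$. These strips eventually stay in any given isolating neighborhood of the orbits corresponding to $C$. Otherwise the argument of Lemma~\ref{cross} would produce an orbit of $G^{\mu_0}$ on the boundary of that neighborhood. Hence the component $\partial_A\colon A\to A$ of the differential is the one in Po\'zniak's theorem, and $(A,\partial_A)$ has the homology of $C$.

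In the ungraded case (ii) says that $B=0$, and we are done. In the graded case, $A$ lies in the degrees $k$ and $k+1$ by \eqref{semi}. It has homology in degree $k$. This is clear for a point, and for a circle it holds because the homology occupies two consecutive degrees. By (ii) and \eqref{semi} we have $B_{k-1}=B_{k+1}=0$. So in the degrees $k+1,k,k-1$ the complex reads
$$A_{k+1}\longrightarrow A_k\oplus B_k\longrightarrow0.$$
Therefore $HF_k$ surjects onto $A_k/\partial_AA_{k+1}\neq0$.
\\ \\
\textbf{Step\,3:} \emph{Conclusion.}
\\ \\
Let $|\mu-\mu_\infty|<\delta$. By Steps 1 and 2, every generic $G$ close to $G^\mu$ has a generator with $k$ in its index set. As $G\to G^\mu$ these generators accumulate at a point $z\in\Lambda_\mu\cap\Lambda''\cap W$. By \eqref{semi} we have $k\in I(z)$.
\end{proof}

If $K$ is not compact, then there is no suitable $W$ for the pair $\Lambda,\Lambda'$. We obtain one by changing $\Lambda'$ at large periods.

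\begin{proof}[Proof of Theorem~\ref{thmB}]
Call an intersection point \emph{relevant} if its index set meets $\{k-1,k,k+1\}$. By \eqref{semi}, limits of relevant points are relevant, also when the Lagrangians vary. We identify $M\times\R$ with $\Lambda$ by means of $\iota_{\mu_\infty}$.

By Lemma~\ref{actlemma} all functionals $\mathcal A^\beta_{\mu_\infty}$ are constant on $K$. So by Lemma~\ref{measure} the period is bounded on the relevant points of $K$. Since $\Omega$ is compact, there is $T>0$ such that $|\tau|<T$ on $\Omega$ and at all relevant points of $K$.

The manifold $\Lambda\cap\{|\tau|=T+1\}$ has dimension $2n$, while $\Lambda'$ has codimension $2n+1$ in $N$. Moreover, the part of $\Lambda$ where $|\tau|\le T+1$ and $|\eta|\le\frac12$ is compact. By parametric transversality there are Hamiltonians $G_j\to0$, supported in a fixed compact subset of $\{|\tau|>T\}\subset N$, such that $\Lambda'_j=\varphi_{G_j}(\Lambda')$ does not meet $\Lambda\cap\{|\tau|=T+1\}$. On $\{|\tau|\le T\}$ the Lagrangians $\Lambda'_j$ and $\Lambda'$ agree, together with their primitives and gradings.

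Let $K_j$ be the component of $\Lambda\cap\Lambda_j'$ containing $\Omega$. For large $j$ it lies in the compact part of $\Lambda$ just described. Every Hausdorff limit of a subsequence of the $K_j$ is a connected subset of $\Lambda\cap\Lambda'$ containing $\Omega$, and so it lies in $K$. Hence for large $j$ the set $Z=K_j$ has the property
\begin{equation}\label{good}
Z\subset U,\quad\text{and}\quad|\tau|<T\text{ at all relevant points of }Z.
\end{equation}
Fix such a $j$ and put $\Lambda''=\Lambda_j'$.

A compact component of a locally compact Hausdorff space has arbitrarily small compact open neighborhoods. The relevant points with $|\tau|\ge T$ form a closed set. So $K_j$ has a compact open neighborhood $Z$ in $\Lambda\cap\Lambda''$ which still satisfies \eqref{good}. Choose a relatively compact open set $W\supset Z$ in $N$ with
$$\overline W\cap\Lambda\cap\Lambda''=Z,\qquad D:=\mathrm{pr}(\overline W)\subset U,$$
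where $\mathrm{pr}(x,x',\tau,\eta)=(x,\tau)$.

Let $a$ be the action of $\Omega$, and take $E$ and $\delta$ from Proposition~\ref{persist}. After decreasing $\delta$, two more statements hold for $|\mu-\mu_\infty|<\delta$.
\begin{enumerate}
\item Every relevant point of $\Lambda_\mu\cap\Lambda''\cap W$ has $|\tau|<T$. This follows from \eqref{good} and compactness. Such a point is therefore a solution in $\mathcal C_\mu\cap D$ with the same index set.
\item If $\mu<\mu_\infty$, then $\iota_\mu(C_\mu)$ lies in $W\cap\{|\tau|<T\}$ and has action in $E$. This follows from Theorem~\ref{thmA}.
\end{enumerate}
Suppose that (b) fails at a parameter $\mu_0$. By (1) and (2), the set $C=\iota_{\mu_0}(C_{\mu_0})$ satisfies the hypotheses of Proposition~\ref{persist}. The proposition and (1) then give (a).
\end{proof}

\begin{rem}\label{positive}
Suppose that $\lambda$ vanishes on the Lagrangians, that $\lambda(X_{\mu_\infty})\ge0$ on $\Sigma_{\mu_\infty}$, and that $\int v^*\lambda>0$ on $\Omega$. This integral is constant on $K$. So $K$ consists of nonconstant solutions of positive period, and for suitable $U$ and $\delta$ the solutions in (a) and (b) are of this kind as well. These assumptions hold in the setting of \cite{bfk}, by the lower bound on the period proved there. They hold for a mechanical Hamiltonian as soon as $\Omega$ contains one nonconstant path.
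\end{rem}

To see that $K$ cannot be replaced by $\Omega$, consider the flat torus $\R^2/(2\pi\Z)^2$ and the curves $\{q_2=0\}$ and $\{q_2=1+f_\mu(q_1)\}$, with $f_\mu$ small. A family of diffeomorphisms makes the curves independent of $\mu$, at the cost of varying the metric. The geodesics of length close to $1$ which leave the first curve and hit the second one orthogonally correspond to the critical points of $f_\mu$.

Let $\epsilon(\mu)$ be small, flat at $\mu_\infty$ and positive elsewhere. Put $f_\mu=\epsilon(\mu)\cos q_1$ for $\mu\le\mu_\infty$ and $f_\mu=\epsilon(\mu)\sin q_1$ for $\mu\ge\mu_\infty$. For the family $q_1=0$ the set $\Omega$ is a point and $K$ is a circle. For $\mu\neq\mu_\infty$ there are no chords near $\Omega$ except those of the family.

Once the period is bounded, two classical arguments give more information about the new chords. They go back to Leray and Schauder \cite{ls} and to analytic bifurcation theory \cite{dancer}. Put $\mathcal C=\bigcup_\mu\{\mu\}\times\mathcal C_\mu$ and let $\Gamma\subset\mathcal C$ be the graph of the family.

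\begin{prop}\label{classical}
Consider a non-degenerate family of chords with $\mu_\infty<1$, and suppose that there is no null measure.
\begin{description}
\item[(i)] If $K$ is compact, then the component of $\mathcal C\setminus\Gamma$ containing $\{\mu_\infty\}\times K$ contains points with $\mu\ne\mu_\infty$.
\item[(ii)] If all data are real analytic near $H^{-1}(0)$, then $\Omega$ is a single chord. It is the limit of a second smooth family of non-degenerate chords, defined on one of the two sides of $\mu_\infty$.
\end{description}
\end{prop}
\begin{proof}
(i) The set $\Gamma$ is open in $\mathcal C$, so $\mathcal C\setminus\Gamma$ is locally compact. If the assertion fails, then $\{\mu_\infty\}\times K$ is a compact component of this space. For small $\delta$ it has a compact open neighborhood $Z$ on which $|\mu-\mu_\infty|<\delta$. Over $[\mu_\infty-\delta,\mu_\infty+\delta]$ the set $Z\cup\Gamma$ is compact and open in $\mathcal C$. It has one transverse point over the left endpoint and no point over the right one. This contradicts the homotopy invariance of the intersection number modulo two.

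(ii) We use basic facts on semianalytic sets \cite{bm}. The part of $\Gamma$ over $(0,\mu_\infty)$ is a component of the semianalytic set of non-degenerate chords over this interval. It is thus a relatively compact semianalytic curve, and its frontier is finite. So the connected set $\Omega$ is a point.

The curve selection lemma gives an integer $d\ge1$ and a curve $y(s)$, analytic near $s=0$, with $y(s)=y_{\mu_\infty-s^d}$ for $s>0$. Take $d$ minimal. By the identity theorem $y(s)$ is a non-degenerate chord in $\mathcal C_{\mu_\infty-s^d}$ for small $s<0$ as well. If $d$ is odd, these chords have $\mu>\mu_\infty$. If $d$ is even, then $y$ is not an even function, by minimality. Hence $y(-s)\ne y(s)$ for small $s\neq0$.
\end{proof}

\section{Mechanical Hamiltonians}\label{mech}
Let $Q$ be a Riemannian manifold, $M=T^*Q$ and $\lambda=p\,dq$. We consider periodic orbits or chords between conormal bundles. The problem is exact, and it is graded by Remark~\ref{polar}. Let $H_*=\frac12|p|^2+V(q)$ have a compact zero level. The following is Theorem C.

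\begin{thm}\label{thmC}
\textbf{(i)} Suppose that the Hessian of $V$ has a positive eigenvalue at every critical point in $V^{-1}(0)$. Then there is no null measure for any family $H_\mu$ with $H_{\mu_\infty}=H_*$.

\textbf{(ii)} Suppose that $q_*\in V^{-1}(0)$ is a critical point with negative semidefinite Hessian. Then there is a smooth family of mechanical Hamiltonians with $H_{\mu_\infty}=H_*$ which has a non-degenerate family of chords from $T^*_{q_*}Q$ to itself with $\tau_\mu\to\infty$. For this family $\Omega$ is empty.
\end{thm}
\begin{proof}
(i) Let $\nu$ be a null measure. Since $\lambda(X_{H_*})=|p|^2$, its support lies in $\{p=0\}$. The support is invariant, so it consists of equilibria.

At an equilibrium the linearized flow splits into planes with Hamiltonians $\frac12(p^2+h_jq^2)$, where the $h_j$ are the eigenvalues of the Hessian of $V$. If $h_j\le0$, the plane contains an invariant line. If $h_j>0$, every line makes a positive half turn in time $\pi/\sqrt{h_j}$. By \eqref{quasi}, for every $\ell$ over the equilibrium,
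$$\lim_{\tau\to\infty}\frac{\rho_{\mu_\infty}(\ell,\tau)}\tau=\frac1\pi\sum_{h_j>0}\sqrt{h_j}>0.$$
Dominated convergence in \eqref{mean} gives $\mind(\nu)>0$, a contradiction.

(ii) Use normal coordinates centered at $q_*$. Let $B\ge0$ be minus the Hessian of $V$ at $q_*$. Choose a unit vector $b$ with $Bb=\sigma^2b$, $\sigma\ge0$. Under the scaling $(q,p)\mapsto(\epsilon q,\epsilon p)$, the flow of $H_*+\epsilon\langle b,q\rangle$ corresponds to the flow of
$$P_\epsilon(q,p)=\epsilon^{-2}H_*(\epsilon q,\epsilon p)+\langle b,q\rangle.$$
This function extends smoothly to $\epsilon=0$, where the equation of motion is $\ddot q=Bq-b$.

For $\epsilon=0$ and $q(0)=0$, the derivative of $q(\tau)$ with respect to $p(0)$ is $\sinh(\tau\sqrt B)/\sqrt B$. It is invertible for all $\tau>0$. The unique solution with $q(0)=q(\tau)=0$ has
$$p(0)=\frac{\tanh(\sigma\tau/2)}{\sigma}\,b,$$
to be read as $\frac\tau2b$ if $\sigma=0$. The norm of this vector has positive derivative in $\tau$.

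By the implicit function theorem there is a smooth map $p(\tau,\epsilon)$, defined on a neighborhood $\mathcal O$ of $[1,\infty)\times\{0\}$, such that the orbit of $P_\epsilon$ starting at $(0,p(\tau,\epsilon))$ returns to $q=0$ at time $\tau$. Its energy is $e(\tau,\epsilon)=\frac12|p(\tau,\epsilon)|^2$. Let $\chi(q)$ be a cutoff function, supported in the chart and equal to $1$ near $q_*$. Shrink $\mathcal O$ so that on $\mathcal O$ the derivative of $q(\tau)$ with respect to $p(0)$ is invertible, $\partial_\tau e>0$, and the unscaled orbit stays in the interior of $\{\chi=1\}$.

For $\epsilon>0$ the unscaled orbit is a chord of period $\tau$ on the zero level of
\begin{equation}\label{deform}
H_*+\chi(q)\big(\epsilon\langle b,q\rangle-\epsilon^2e(\tau,\epsilon)\big).
\end{equation}
It is non-degenerate. Indeed, in the scaled coordinates the linearized boundary conditions on $(\xi,s)$ force $\xi=(0,s\,\partial_\tau p)$. The energy condition then reads $s\,\partial_\tau e=0$.

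Choose a locally finite partition of unity $\chi_j$ on $[1,\infty)$ with compact supports, and put $\epsilon(\tau)=\sum_j\epsilon_j\chi_j(\tau)$. If the numbers $\epsilon_j>0$ are small and decrease fast enough, then the graph of $\epsilon$ lies in $\mathcal O$, and the functions $\epsilon(\tau)$ and $\epsilon(\tau)^2e(\tau,\epsilon(\tau))$ are $O(\exp(-\tau))$ together with each of their derivatives.

For $\mu<\mu_\infty$ define $H_\mu$ by \eqref{deform} with $\tau=(\mu_\infty-\mu)^{-1}$ and $\epsilon=\epsilon(\tau)$. For $\mu\ge\mu_\infty$ put $H_\mu=H_*$. This family is smooth, its zero set is compact, and it has the required chords.
\end{proof}

\section{The restricted three-body problem}\label{rtbp}
We treat the spatial problem. For the planar problem omit $q_3$ and $p_3$. Place the primaries, of masses $m\in(0,1)$ and $1-m$, at $0$ and $\mathbf e=(1,0,0)$. The Jacobi Hamiltonian is $h=\frac12|p+A(q)|^2+V(q)$, where
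$$A(q)=(q_2,\,1-m-q_1,\,0),\qquad V(q)=-\frac m{|q|}-\frac{1-m}{|q-\mathbf e|}-\frac12|A(q)|^2.$$
Let $x_*$ be the first Lagrange point and $c_1=h(x_*)$. We use the following facts, see \cite{afkp,cjk}.

For $c<c_1$ the level $h^{-1}(c)$ has two components with bounded projection, one around each primary. As $c\uparrow c_1$ they converge to two invariant sets which meet only in $x_*$, and $x_*$ is the only critical point on these sets. The Hessian of $h$ at $x_*$ splits symplectically into a hyperbolic plane and a nonzero positive definite part. Finally, the vector field $Y=q\cdot\partial_q$ satisfies
\begin{equation}\label{transverse}
dh(Y)>0\quad\text{on the component of $h^{-1}(c)$ around $0$, for all $c<c_1$.}
\end{equation}
This is \cite[Proposition 5.1]{afkp} and \cite[Theorem 4.1]{cjk}. Since $m$ is arbitrary, the corresponding statement holds for the other primary.

We recall Moser's regularization. For a primary $P$, regard $(-p,q-P)$ as a point of $T^*\R^3\subset T^*S^3$, and add the punctured fiber over the point at infinity. On this \emph{collision fiber} $q=P$. Doing so for both primaries gives a symplectic manifold $M$. The function $|q||q-\mathbf e|(h-c)$ extends analytically to $M$, and on its zero level the flow is a reparametrization of the flow of $h$ with isolated collision times. We discard the unbounded part of the level by restricting $q$ to a suitable open set. Letting $(m,c)$ depend smoothly on $\mu$, we obtain, for $\mu$ near $\mu_\infty$, a family $H_\mu$ as in Section~\ref{setup}.

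We consider periodic orbits, and chords between any two of the following Lagrangians: the collision fibers and the closures of
$$\{q_2=p_1=p_3=0\},\qquad\{q_2=q_3=p_1=0\}.$$
These chords describe collision orbits and symmetric periodic orbits. In both cotangent bundles these Lagrangians are conormal. The two vertical subbundles agree, since both are given by $dp=0$. So the problem is graded by Remark~\ref{polar}.

The two canonical forms are $\lambda_0=-q\,dp$ and $\lambda_{\mathbf e}=\lambda_0+dp_1$. Let $\chi(q)$ vanish near $0$ and equal $1$ near $\mathbf e$. Then $\lambda=\lambda_0+d(\chi p_1)$ is a primitive on $M$ which vanishes on our Lagrangians. So the problem is exact.

Denote by $\Sigma^0$ and $\Sigma^{\mathbf e}$ the two regularized parts of the critical level. They are compact and invariant, and they meet in $x_*$.

\begin{lemma}\label{moon}
The function $\lambda_0(X_h)=dh(Y)$ is non-negative on $\Sigma^0$ away from collisions. It does not vanish identically on any segment of a nonconstant orbit in $\Sigma^0$.
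\end{lemma}
\begin{proof}
The first assertion follows from \eqref{transverse} by continuity. Put $q^\perp=(q_2,-q_1,0)$. Since $\dot q=p+A(q)$, the function $f=dh(Y)=-\langle q,\dot p\rangle$ can be written in the two forms
\begin{equation}\label{two}
f=\langle\dot q,q^\perp\rangle+\langle q,\nabla V\rangle=-\langle q,\ddot q\rangle+\langle q,\dot q^\perp\rangle.
\end{equation}
Suppose that $f$ vanishes on a segment of a nonconstant orbit. At points with $q^\perp=0$ we have $f=q_3\,\partial_3V>0$. Hence $q^\perp\ne0$ on the segment.

The segment consists of local minima of $f$ on a regular part of the level. So $df$ is a multiple of $dh$ there. Comparing derivatives in $p$, we find that $q^\perp$ is a multiple of $\dot q$. Thus $\dot q=wq^\perp$ for a nowhere vanishing function $w$, and both $|q|$ and $|q^\perp|$ are constant. The second form in \eqref{two} becomes $f=(w^2-w)|q^\perp|^2$. Therefore $w=1$.

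The orbit thus moves along a circular arc at constant speed. By conservation of energy $V$ is constant on this arc. But on the circle in question
$$V=\mathrm{const}+(1-m)\Big(q_1-\big(|q|^2+1-2q_1\big)^{-1/2}\Big),$$
which is a strictly concave function of $q_1$. This is a contradiction.
\end{proof}

The following is Theorem D.

\begin{thm}
If $c=c_1$ at $\mu=\mu_\infty$, then there is no null measure. Hence Theorem~\ref{thmA}, Theorem~\ref{thmB} and Proposition~\ref{classical} apply at the first critical value.
\end{thm}
\begin{proof}
Let $\nu$ be a null measure and write $X=X_{\mu_\infty}$. The restrictions $\nu_0$ and $\nu_{\mathbf e}$ of $\nu$ to $\Sigma^0\setminus\{x_*\}$ and $\Sigma^{\mathbf e}\setminus\{x_*\}$ are invariant. For each primary $P$ the form $\lambda-\lambda_P$ is exact near $\Sigma^P$. Therefore
$$0=\int\lambda(X)\,d\nu=\int\lambda_0(X)\,d\nu_0+\int\lambda_{\mathbf e}(X)\,d\nu_{\mathbf e}.$$
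By Lemma~\ref{moon}, applied to each primary, both integrands are non-negative. Hence they vanish on the supports of the two measures. These supports are invariant, so by the same lemma they contain no point other than $x_*$.

Thus $\nu$ is the Dirac measure at $x_*$. There the Hessian of $H_{\mu_\infty}$ is a positive multiple of the Hessian of $h$. As in the proof of Theorem~\ref{thmC}, the hyperbolic plane contributes nothing to the mean index and the positive definite part contributes a positive amount. So $\mind(\nu)>0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{afkp} P.~Albers, U.~Frauenfelder, O.~van Koert, G.~Paternain, \emph{Contact geometry of the restricted three-body problem}, Comm. Pure Appl. Math. 65 (2012), 229--263; arXiv:1010.2140.

\bibitem{bahni} Y.~B\"ahni, \emph{The limit set of a family of periodic orbits}, arXiv:2112.07803.

\bibitem{bfk} E.~Belbruno, U.~Frauenfelder, O.~van Koert, \emph{The Omega limit set of a family of chords}, arXiv:1811.09213.

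\bibitem{bm} E.~Bierstone, P.~Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.

\bibitem{cjk} W.~Cho, H.~Jung, G.~Kim, \emph{The contact geometry of the spatial circular restricted 3-body problem}, Abh. Math. Semin. Univ. Hambg. 90 (2020); arXiv:1810.05796.

\bibitem{cfp} K.~Cieliebak, U.~Frauenfelder, G.~Paternain, \emph{Symplectic topology of Ma\~n\'e's critical values}, Geom. Topol. 14 (2010), 1765--1870.

\bibitem{cgip} G.~Contreras, J.-M.~Gambaudo, R.~Iturriaga, G.~Paternain, \emph{The asymptotic Maslov index and its applications}, Ergodic Theory Dynam. Systems 23 (2003), 1415--1443.

\bibitem{dancer} E.~N.~Dancer, \emph{Global structure of the solutions of non-linear real analytic eigenvalue problems}, Proc. London Math. Soc. 27 (1973), 747--765.

\bibitem{pkss} N.~de Paulo, S.~Kim, P.~Salom\~ao, A.~Schneider, \emph{Transverse foliations for two-degree-of-freedom mechanical systems}, arXiv:2409.00445.

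\bibitem{ps} N.~de Paulo, P.~Salom\~ao, \emph{Systems of transversal sections near critical energy levels of Hamiltonian systems in $\R^4$}, Mem. Amer. Math. Soc. 252 (2018), no.~1202.

\bibitem{floer} A.~Floer, \emph{Morse theory for Lagrangian intersections}, J. Differential Geom. 28 (1988), 513--547.

\bibitem{gg} V.~Ginzburg, B.~G\"urel, \emph{Periodic orbits of twisted geodesic flows and the Weinstein--Moser theorem}, Comment. Math. Helv. 84 (2009), 865--907.

\bibitem{kkk} J.~Kim, S.~Kim, M.~Kwon, \emph{Bifurcations of symmetric periodic orbits via Floer homology}, arXiv:1909.05351.

\bibitem{ls} J.~Leray, J.~Schauder, \emph{Topologie et \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. 51 (1934), 45--78.

\bibitem{mcduff} D.~McDuff, \emph{Applications of convex integration to symplectic and contact geometry}, Ann. Inst. Fourier 37 (1987), 107--133.

\bibitem{pozniak} M.~Po\'zniak, \emph{Floer homology, Novikov rings and clean intersections}, Northern California Symplectic Geometry Seminar, Amer. Math. Soc. Transl. Ser.~2, 196 (1999), 119--181.

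\bibitem{ruelle} D.~Ruelle, \emph{Rotation numbers for diffeomorphisms and flows}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 42 (1985), 109--115.

\bibitem{seidel} P.~Seidel, \emph{Graded Lagrangian submanifolds}, Bull. Soc. Math. France 128 (2000), 103--149.
\end{thebibliography}
\end{document}
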